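\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{{\bf R}}\def\C{{\bf C}}\def\Z{{\bf Z}}\def\Q{{\bf Q}}\def\F{{\bf F}}
\def\Lm{\Lambda}\def\lm{\lambda}\def\ep{\epsilon}\def\sg{\sigma}\def\ga{\gamma}
\def\hb{\hfill$\blacksquare$\medskip}

\title{Anosov's lower bound for closed geodesics on degenerate Finsler perturbations of round spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anosov conjectured that every Finsler metric on $S^d$ has at least $2[\frac{d+1}{2}]$ prime closed geodesics. We prove this bound, with no non-degeneracy assumption, for small perturbations of the round metric in every direction whose average over great circles has finitely many critical points. For odd $d$, classical perturbation theory gives only $d$ short closed geodesics, and there may be no further short one. We show that in this case the total number of prime closed geodesics tends to infinity as the perturbation tends to zero. The proof uses localization at a prime comparable to the inverse size of the perturbation. It detects pairs of Floquet multipliers which cancel in the index iteration formula.
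\end{abstract}

\section{Introduction and main results}

The common index jump theorem of Long and Zhu \cite{LoZ}, and its enhanced form due to Duan, Long and Wang \cite{DLW}, count closed geodesics through the indices of their iterates. For bumpy metrics this gives sharp bounds. For a degenerate metric there is a further difficulty, because one closed geodesic may carry two homology classes of the same degree. One could exclude this by showing that the geodesic has too many multipliers different from $1$ to be degenerate. But a pair of rotations through opposite angles cancels in the index iteration formula, so the indices do not reveal it (cf. \cite{GiG}). The purpose of this paper is to detect such pairs by a different method, and to obtain the sharp lower bound for a class of degenerate metrics.

In 1973 Katok \cite{Kat} constructed Finsler metrics on $S^d$, arbitrarily close to the round one, with exactly $2[\frac{d+1}{2}]$ prime closed geodesics. The conjecture that this number is minimal goes back to Anosov \cite{Ano}. Bangert and Long \cite{BaL} proved it for $d=2$. Wang \cite{Wan1} proved it for bumpy pinched metrics, and \cite{DLW} replaced the pinching by weak index conditions. For pinched metrics which are not bumpy, \cite{Wan2} and \cite{DoD} give about $d/2$ closed geodesics. Near the round metric, Lusternik--Schnirelmann theory gives $d$ closed geodesics close to great circles (cf. \cite{Wei}, \cite{Zil2}). This is the conjectured number for even $d$, and one less for odd $d$. Ziller \cite{Zil2} showed that the count $d$ cannot be improved for such short geodesics. So the missing geodesic must be found among the long ones.

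Let $F_0$ be the round metric on $S^d$ whose great circles have length $1$, and let $Q$ be the symplectic manifold of oriented great circles. Closed geodesics are oriented, and are identified when they differ by a time shift. A closed geodesic is {\it prime} if it is not an iterate of a shorter one, and {\it short} if its length is less than $3/2$. For a smooth, positively $1$-homogeneous function $f$ on $TS^d\setminus 0$, put
\begin{equation} h:Q\to\R,\qquad h(c)=\int_0^1f(\dot c(t))\,dt. \end{equation}
Norms of such functions are taken on the round unit tangent bundle.

\medskip
{\bf Theorem 1.1.} {\it Suppose that $h$ has finitely many critical points. Then there is $\delta>0$ such that every Finsler metric $F$ on $S^d$ satisfying
\begin{equation}\label{cone} \|F-F_0-\ep f\|_{C^2}\le\delta\ep\quad\mbox{for some }\ 0<\ep\le\delta \end{equation}
has at least $2[\frac{d+1}{2}]$ prime closed geodesics.}

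\medskip
The critical points of $h$ and the closed geodesics of $F$ may be arbitrarily degenerate. Katok's families satisfy the hypothesis, so the bound is sharp. Only odd $d$ needs proof, and there Theorem 1.1 is the case $K=d$ of the following result.

\medskip
{\bf Theorem 1.2.} {\it Let $d\ge3$ be odd, and suppose that $h$ has finitely many critical points. For every integer $K$ there is $\delta>0$ such that every Finsler metric satisfying (\ref{cone}) has either at least $d+1$ short closed geodesics, or more than $K$ prime closed geodesics.}

\medskip
For example, let $h$ be any smooth function on $Q$ with exactly $d$ critical points, $d$ odd. The metrics with dual norms $(1-\ep h)F_0^*$ have exactly $d$ short closed geodesics, so they are natural candidates for counterexamples to the conjecture. By Theorem 1.2 their number of prime closed geodesics tends to infinity as $\ep\to0$.

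We prove Theorem 1.2 by contradiction, in three steps.

{\bf Step 1.} Localization at a very large prime shows that the short closed geodesics have rational local homology only in even degrees. Exactly one of them, say $c$, has local homology of rank two.

{\bf Step 2.} We follow the critical values up to lengths of order $1/\ep$. To first order, the lengths of the other short geodesics are symmetric about that of $c$. Their iterates therefore cross those of $c$ in pairs, and the crossings cause no net change of index.

{\bf Step 3.} We study a crossing at a prime iterate $c^p$, where $p$ is of order $1/\ep$. If the averaged flow had too few resonant frequencies at $c$, an equivariant class of low degree would extend from the orbit of $c^p$ over all almost critical loops. Localization excludes this. The resulting frequencies are incompatible with Step 1.

\medskip
{\bf Remark 1.3.} (i) These theorems do not settle Anosov's conjecture. They do not even cover a full neighborhood of $F_0$, since they exclude directions for which $h$ has infinitely many critical points.

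(ii) Localization at prime iterates was used in this circle of problems by Shelukhin \cite{She}, and was combined with index recurrence by \c Cineli, Ginzburg and G\"urel \cite{CGG}. Uniform filling estimates are taken from the recent work on Riemannian closed geodesics \cite{OAI}, \cite{CDZ}, \cite{WaY}. The use of non-extendable classes of a single parity follows \cite{CDZ}. Step 1 adapts these ideas. The main new ingredient is Step 3.

\medskip
From now on $d$ is odd and $N=d-1$. Thus $\dim Q=2N$. The rational homology of $Q$ has rank one in the degrees $0,2,\ldots,2N$, except that it has rank two in degree $N$. We write $\F_p$ for the field with $p$ elements, $u$ for the generator of $H^2(BS^1)$, and $C$ for various positive constants.

\section{Morse theory and products on the free loop space}

Let $\Lm=H^1(\R/\Z,S^d)$. For $t>0$ put $\Lm^t=\{\ga\mid\int_0^1F(\dot\ga)^2<t^2\}$, and let $\Lm^0$ be the constant loops. The {\it level} of a closed geodesic is its length. We write $\Lm^{\lm\pm}$ for the sublevels just above and below a critical level $\lm$. In this section $F$ has finitely many prime closed geodesics. The index, nullity and mean index are denoted by $i$, $\nu$ and $\hat i$. The local homology of the energy on a slice transverse to $S^1\cdot c^m$ is denoted by $C_*(c^m)$. Rotation of loops defines an operator $\Delta$ of degree one on homology.

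\medskip
{\bf Lemma 2.1.} (cf. \cite{GrM}, \cite{Rad}, \cite{Lon}, \cite{BaL}) {\it Let $c$ be prime.

(i) $C_k(c^m)=0$ unless $|k-m\hat i(c)|\le N$.

(ii) The orbit of $c^m$ contributes the $\Z_m$-equivariant homology of the slice pair to $H^{S^1}_*(\Lm^{\lm+},\Lm^{\lm-})$. Over a field in which $m\ne0$, this is the invariant part of $C_*(c^m)$, and $u$ annihilates it.

(iii) If $\nu(c^m)=\nu(c)$ and $i(c^m)-i(c)$ is even, then $C_*(c^m)$ is $C_*(c)$ shifted by $i(c^m)-i(c)$, with trivial $\Z_m$-action. The orbit then contributes $C_*(c^m)\otimes H_*(S^1)$ to ordinary homology. A class $z$ of degree $k$ gives classes $\check z$ and $\hat z$ of degrees $k$ and $k+1$, with $\Delta\check z=\pm m\hat z$.}

\medskip
{\bf Lemma 2.2.} {\it (i) $H_*(\Lm;\Z)$ is free on classes $a_j$ of degree $jN$, $j\ge0$, and $b_j$ of degree $jN+1$, $j\ge1$. They satisfy $\Delta a_j=\pm jb_j$. For $F_0$, the classes $a_{2n-1}$ and $b_{2n+1}$ first appear at level $n$.

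(ii) The rational equivariant homology of $\Lm$ relative to one constant loop has basis $a_j$, $j\ge1$, and $u$ acts on it by zero.

(iii) Every class in $H^{\rm even}(\Lm;\F_p)$ has an equivariant lift.}

\medskip
{\bf Proof.} For (i) see \cite{Zil1} and \cite{Men}. Part (ii) follows by the Gysin sequence. For (iii) we use $F_0$. The Borel construction of its $m$-th critical manifold is a simply connected circle bundle over $Q\times BS^1$. Its Euler class is $\pm mu$ plus a class from $Q$, and multiplication by this class is injective on $H^*(Q;\Z)[u]$. So the bundle has no odd integral cohomology. All indices are even, hence $H^{\rm odd}_{S^1}(\Lm,\Lm^0;\Z)=0$. By the Gysin sequence all even integral classes lift. Now reduce modulo $p$. \hb

For an odd prime $p$ and an $S^1$-space $Y$, the ring $H^*_{S^1}(Y;\F_p)$ is the quotient of $H^*_{\Z_p}(Y;\F_p)$ by the ideal generated by $H^1(B\Z_p;\F_p)$. The $\Z_p$-fixed set of $\Lm^s$ is a copy of $\Lm^{s/p}$. The localization theorem, applied to a broken geodesic approximation, gives the following.

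\medskip
{\bf Lemma 2.3.} (cf. Section 2 of \cite{CDZ}) {\it Restriction to the fixed set defines a graded $\F_p[u]$-linear map
$$ r:H^*_{S^1}(\Lm^s;\F_p)\to H^*(\Lm^{s/p};\F_p)[u],\qquad 0<s\le\infty, $$
and likewise for pairs of sublevels. It respects products, restrictions and coboundaries. For finite regular levels it becomes an isomorphism when $u$ is inverted.}

\medskip
We also use the Rabinowitz Floer homology $\widehat H_*$ of the unit cotangent bundle of $F$, with its action filtration $\widehat H^t_*$, $t\in\R$.

\medskip
{\bf Theorem 2.4.} (cf. \cite{CFO}, \cite{CiO}, \cite{CHO}) {\it Over any field there is an associative product $\widehat H^s_k\otimes\widehat H^t_l\to\widehat H^{s+t}_{k+l-d}$, compatible with the filtration maps, with a unit at every positive level. For regular $t>0$ there are natural isomorphisms
$$ \widehat H^t_k\cong H_k(\Lm^t)\quad(k\ge2),\qquad \widehat H^{-t}_k\cong H^{1-k}(\Lm,\Lm^t). $$
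The group $\widehat H_k^t$ changes only when $t=0$, or when $|t|$ crosses the level of a closed geodesic with index at most $|k|+2$. The full ring is generated by $A$ and $U^{\pm1}$, with $A^2=0$. Up to units, $U^n=b_{n+1}$ and $AU^n=a_n$ for $n\ge0$, while $U^{-n}$ is the cohomology class dual to $a_{n-1}$ for $n\ge2$.}

\medskip
{\bf Lemma 2.5.} {\it (i) If all mean indices are positive, there is $C$, independent of the field and of $t$, such that every class of $H_*(\Lm^t)$ which vanishes in $\Lm$ vanishes in $\Lm^{t+C}$.

(ii) Suppose that $|F/F_0-1|\le\ep$, that no closed geodesic is shorter than $1/2$, and that $0<|n|\ep<1/10$. Then $U^{2n}$ has a representative at level $n+2|n|\ep$. If $s,s+n>1$ have distance more than $6|n|\ep$ from the critical levels, then
$$ H_k(\Lm^s)\cong H_{k+2Nn}(\Lm^{s+n})\qquad\mbox{whenever both degrees are at least }2. $$}

{\bf Proof.} (i) There is $B$, independent of the field, such that for $0\le k\le5N$ the group $\widehat H^t_k$ is zero for $t\le-B$ and constant for $t\ge B$. In these degrees $H_k(\Lm^t)$ is also eventually constant, so we need only treat a class $\xi$ of degree $k>5N$. Choose $n$ with $0\le k-nN<2N$ and with $n-1\ne0$ in the field. Let $\lm$ be the level at which $a_{n-1}$ appears. Then $U^{-n}$ has a representative at level $-\lm+1$. Since $U^n$ is a multiple of $U^2\cdot\Delta a_{n-1}$, it has one at level $\lm+C$. The class $U^{-n}\xi$ vanishes in the limit, so by its degree it vanishes after a further increase of level by $2B$. Multiply by $U^n$. The product of our two representatives equals the unit at a bounded level, and (i) follows.

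(ii) The levels of $U^{\pm2n}$ follow from Lemma 2.2(i) by comparison with $F_0$. Their product lies in $\widehat H_d^{4|n|\ep}=H_d(S^d)$, so it is the unit. Thus the two multiplications are mutually inverse up to a shift of level by $4|n|\ep$. \hb

\section{Critical values of a sequence of counterexamples}

Suppose that Theorem 1.2 fails. Then the following holds.

\medskip
{\bf (A)} {\it There is a sequence of metrics $F=F_0+\ep f_\ep$, with $\ep\to0$ and $f_\ep\to f$ in $C^2$, each having at most $K$ prime closed geodesics, of which at most $d$ are short.}

\medskip
We suppress the index of the sequence and pass to subsequences freely.

\subsection{The short closed geodesics}

The round energy is Morse--Bott, and its first positive critical manifold has index $N$. Near this manifold the energy of $F$ is an $O(\ep)$ perturbation of it in $C^{1,1}$. The usual equivariant saddle point reduction (cf. \cite{Wei}, \cite{Zil2}) gives a function $S$ on $Q$ with $(S-1)/\ep\to h$ in $C^1$. Its critical points and values are the short closed geodesics and their lengths. Its local homology groups are theirs, shifted down by $N$.

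The powers of the symplectic class give $N+1=d$ minimax values. They are distinct for both $S$ and $h$, since both functions have finitely many critical points. Hence there are exactly $d$ short closed geodesics $c_0,\ldots,c_N$. They converge to distinct critical points $x_0,\ldots,x_N$ of $h$, and their lengths satisfy
\begin{equation}\label{len} \ell_k=1+\ep h(x_k)+o(\ep),\qquad h(x_0)<\cdots<h(x_N). \end{equation}
Moreover $C_{N+2k}(c_k;\Q)\ne0$. By continuity, $C_{*+N}(c_k;\Z)$ is the local homology of $h$ at $x_k$. In particular its torsion does not depend on $\ep$. The minimum $c_0$ and the maximum $c_N$ have local homology $\Z$, in the degrees $N$ and $3N$ respectively.

Call a positive integer $m$ {\it irregular} if, for some $k$, either $\nu(c_k^m)\ne\nu(c_k)$ or $i(c_k^{m+1})\ne i(c_k^m)+2N$. Also call it irregular if an iterate of another prime closed geodesic has length in $[m,m+1]$.

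\medskip
{\bf Lemma 3.1.} {\it All differences $i(c_k^m)-i(c_k)$ are even. Every closed geodesic of length $L$ has mean index $2NL+O(\ep L)$. There is no irregular integer below $1/(C\ep)$, and for each $T$ the number of irregular integers below $T/\ep$ is bounded.}

\medskip
{\bf Proof.} In a fixed neighborhood of any round orbit, the return map is $O(\ep)$-close to the identity in $C^1$. Hence Bott's index function \cite{Bot} of $c_k$ equals $2N$ outside an $O(\ep)$-neighborhood of $1$. It is invariant under conjugation and has at most $2N$ discontinuities. The index of $c_k^m$ is its sum over the $m$-th roots of unity, and the assertions about $c_k^m$ follow.

For $C$ large, a geodesic stays in one such neighborhood for time $1/(C\ep)$. During this time its successive displacements under the return map differ from the first by a small fraction of its size. They can sum to zero only if they vanish. So all other prime closed geodesics are longer than $1/(C\ep)$. During the same time the linearized flow stays close to the round one, so a segment of length $l$ has index $2Nl+O(1)$. The index is additive up to a bounded error at each cut, which gives the mean index estimate. \hb

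{\bf Proposition 3.2.} {\it Each $C_*(c_k;\Q)$ is concentrated in even degrees.}

\medskip
{\bf Proof.} Fix one metric of the sequence with $\ep$ small. Suppose that $z\ne0$ is an odd local class of a short geodesic of level $\lm$.

We first claim that $H_{\rm even}(\Lm^t;\Q)\to H_*(\Lm;\Q)$ has a kernel for some regular $t$. Otherwise $\partial\check z=0$, so $\check z$ lifts to an odd class $w\in H_*(\Lm^{\lm+};\Q)$. Then $\Delta w\ne0$, because its local component is $\pm\hat z$. But $\Delta$ vanishes on the odd rational homology of $\Lm$, so $\Delta w$ is in the kernel after all.

As $H_*(\Lm;\Z)$ is free, there is a kernel over every $\F_p$ as well. Let $I$ be an interval of regular values containing $t$, and let $p$ be a large prime. The image $V$ of $H^{\rm even}(\Lm;\F_p)$ is a proper subspace of $H^{\rm even}(\Lm^t;\F_p)$. For regular $s\in pI$, call an even class $\xi\in H^*_{S^1}(\Lm^s;\F_p)$ {\it exceptional} if $r(\xi)\notin V[u]$. Such classes exist by Lemma 2.3. Let $D(s)$ be their least degree. It is non-decreasing in $s$.

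No iterate with level in $pI$ has multiplicity divisible by $p$. By Lemma 2.1(ii), $u\xi$ always extends across the next critical level. So every jump of $D$ has size two, and a jump from $k-1$ to $k+1$ requires local homology of degree $k$ at that level.

Next, $D(s+C)>D(s)$, where $C$ comes from Lemma 2.5(i). To see this, restrict an exceptional class of least degree from $\Lm^{s+C}$ to $\Lm^s$. Its underlying ordinary class extends to $\Lm$. Subtract an equivariant lift of that extension, using Lemma 2.2(iii). The difference is $u\xi'$, and $\xi'$ is exceptional of smaller degree.

Since $C$ is independent of $p$, we obtain arbitrarily long intervals of degrees with the following property. Over a suitable $\F_p$, their odd degrees occur in local homology at strictly increasing levels.

Now we use index recurrence. Let $M$ be a common multiple of the orders of all roots of unity among the multipliers of $c_0$ and $c_N$. Consider the integers $n>0$ such that every prime closed geodesic $c$ has some $m_c\in M\Z$ with $|m_c\hat i(c)-2n|<1/4$. They are the return times of a torus translation to a neighborhood of zero, so they have bounded gaps. We may therefore assume that our interval contains the $N$ odd numbers
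$$ 2n+N+1,\ 2n+N+3,\ \ldots,\ 2n+3N-1. $$
We have $|\hat i(c_k)-2N|<1/4$, and all other primes have mean index above $5N$. By Lemma 2.1(i), only the iterates $c_k^{m_{c_k}+1}$ can have local homology in these degrees. For $k=0,N$ their local homology is even, by Lemma 2.1(iii). This leaves at most $N-1$ levels for $N$ degrees, a contradiction. \hb

It follows that $S$ is rationally perfect. Each $c_k$ has one local class of degree $N+2k$. There is just one further class. It has degree $2N$ and belongs to $c=c_{k_0}$ for some $0<k_0<N$. Put
$$ x=x_{k_0},\qquad \ell=\ell_{k_0},\qquad v_k=h(x_k)-h(x). $$

\subsection{Iterates of order $1/\ep$}

A {\it $t$-sequence} is a choice of integers $q\to\infty$, one for each metric, such that $\ep q\to t$ and the distance from $q$ to the irregular integers tends to infinity. A statement holds {\it near $q$} if it eventually holds at levels within any fixed distance of $q$ and in degrees within any fixed distance of $2Nq$. By Lemmas 2.1 and 3.1, only the iterates $c_k^m$ with $m-q$ bounded contribute there. Lemma 2.1(iii) applies to them, so their rational local homology is even.

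Until the end of this section, homology is rational and relative to one constant loop, unless other coefficients are given. The equivariant homology of $\Lm^0$ has generators $\tau_{k-1}$ of degree $k-1$, for even $k\ge N+2$, with $u\tau_{k+1}=\tau_{k-1}$. They all vanish in $\Lm$. Let $\sg(k)$ be the level at which $\tau_{k-1}$ dies, and let $\alpha(j)$ be the level at which $a_j$ appears in equivariant homology. As $u$ annihilates local homology,
\begin{equation}\label{LS} \sg(k)<\sg(k+2). \end{equation}

{\bf Lemma 3.3.} {\it Near $q$ the following hold.

(i) The levels of the local classes of even degree $k$, counted with multiplicity, are $\sg(k)$ and, if $k=jN$, also $\alpha(j)$.

(ii) The group $H_*(\Lm^s)$ has generators of degrees $jN$ and $jN+1$ for each $j$ with $\alpha(j)<s$, and one more generator in the degree of the lowest surviving $\tau_{k-1}$. Its even part injects into $H_*(\Lm)$.

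(iii) Suppose that, for every fixed $n$, the largest prime factor of $q+n$ tends to infinity. Then for odd $j$,
$$ \sg(jN)\le\alpha(j)<\sg(jN+2). $$}

{\bf Proof.} There are no odd local classes. So $H^{S^1}_{\rm even}(\Lm^s)$ injects into $H^{S^1}_*(\Lm)$, and $H^{S^1}_{\rm odd}(\Lm^s)$ is spanned by the surviving classes $\tau_{k-1}$. This gives (i). The Gysin sequence gives (ii).

For (iii), let $\lm_1\le\lm_2$ be the two levels in degree $jN$. If they are equal, use (\ref{LS}). Otherwise let $z_1,z_2$ be the corresponding local classes, on iterates of multiplicities $m_1,m_2$. Let $R$ be $\Z$ with the finitely many torsion primes of the groups $C_*(c_k;\Z)$ inverted. The number $j-2m_i$ is odd and bounded, while $m_i$ has a large prime factor. Hence
\begin{equation}\label{div} m_i\ \mbox{ does not divide }\ j\ \mbox{ in }R. \end{equation}
Over $R$, the filtered chain complex has a free model whose generators in degrees $jN$ and $jN+1$ are $\check z_i$ and $\hat z_i$. Its differential strictly lowers levels. No even rational class dies, so $\partial\hat z_i=0$.

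Suppose that $\alpha(j)=\lm_1$. Then $\check z_1$ is a cycle and generates $H_{jN}(\Lm;R)$. Thus $jb_j=\pm\Delta a_j$ is divisible by $m_1$, contrary to (\ref{div}). So $\sg(jN)=\lm_1$ and $\alpha(j)=\lm_2$.

Suppose that $\sg(jN+2)\le\lm_2$. By (ii), $H_{jN+1}(\Lm^{\lm_2+})$ has rank one. No boundary at these levels involves $\hat z_2$, so $\hat z_1$ bounds rationally. The coefficient of $\hat z_2$ is then an isomorphism $H_{jN+1}(\Lm;R)\to R$. On $\Delta a_j$ it is divisible by $m_2$, again contrary to (\ref{div}). \hb

For every $t\ge0$ there is a $t$-sequence as in (iii), because integers with only bounded prime factors have density zero.

We now pass to limits. Let $q$ and $q'=q+n$ be $t$- and $t'$-sequences, with $|t-t'|$ small. Near either of them there are boundedly many critical levels per unit length. So for $n\ne0$ the levels $s$ to which Lemma 2.5(ii) applies are $C|n|\ep$-dense. By Lemma 3.3(ii), the Betti numbers of $\Lm^s$ determine which $\sg(k)$ and $\alpha(j)$ lie below $s$. Consequently
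$$ |\sg(k+2Nn)-\sg(k)-n|+|\alpha(j+2n)-\alpha(j)-n|\le C|n|\ep. $$
After passing to a subsequence, the following limits therefore exist, depend only on $t$, and are continuous in $t$:
\begin{align*}
y_*(t)&=\lim\,(\alpha(2q)-q\ell),\qquad y_0(t)=\lim\,(\alpha(2q-1)-q\ell),\\
y_i(t)&=\lim\,(\sg(2Nq-N+2i)-q\ell),\qquad 1\le i\le N.
\end{align*}
Extend the last family by $y_{i+N+1}=y_i+1$. By (\ref{LS}) and Lemma 3.3(iii), $y_i\le y_{i+1}$. By (\ref{len}) and Lemma 3.3(i), we have an equality of multisets
\begin{equation}\label{multi} \{y_i(t)\}_{i\in\Z}\sqcup(y_*(t)+\Z)=\Z\sqcup\bigsqcup_{k=0}^N(tv_k+\Z). \end{equation}
For $0\le i\le N$ the function $y_i$ belongs to degree $2Nq-N+2i$, and $y_*$ belongs to degree $2Nq$. Call $t>0$ a {\it crossing} if
$$ \kappa(t)=\#\{k\ne k_0\mid tv_k\in\Z\}>0. $$

{\bf Proposition 3.4.} {\it The set $\{v_k\}$ is symmetric about $0$, and $k_0=N/2$. At a crossing $t$, the terms on the left of (\ref{multi}) which vanish are exactly $y_*(t)$ and the $y_i(t)$ with $|i-N/2|\le\kappa(t)/2$.}

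\medskip
{\bf Proof.} If $t>0$ is not a crossing, exactly two terms vanish. They come from the two local classes of $c^q$. These classes have the same level, and their degrees differ by $|2k_0-N|$. By the strict inequalities in (\ref{LS}) and Lemma 3.3(iii), there are two possibilities:

(a) one of the two terms belongs to $y_*+\Z$;

(b) the terms are $y_i,y_{i+1}$ with $i\equiv N \pmod{N+1}$. Their degrees then agree, so $k_0=N/2$.

For small $t>0$, the degrees of the classes of $c_k^q$ are those of $c_k$ plus $2N(q-1)$. Hence $y_*=y_{k_0}=0$ there.

Suppose that $y_*=y_{k_0}=0$ just before a crossing. Let $n_+$ and $n_-$ count the positive and negative $v_k$ taking part in it. By (\ref{multi}), the terms vanishing at the crossing are $y_*$ and the $y_i$ with $k_0-n_+\le i\le k_0+n_-$. Case (b) cannot occur immediately afterwards: it would give $k_0=N/2$ and $n_\pm\le N/2$, so all these indices would lie in $[0,N]$. Thus, just after the crossing,
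$$ y_*=y_{k_0+n_--n_+}=0. $$

If $\{v_k\}$ is not symmetric, take $v$ of largest absolute value among its elements whose negative is missing. All crossings before $1/|v|$ have $n_+=n_-$, and at $1/|v|$ we have $|n_+-n_-|=1$. The difference of degrees then becomes $|2(k_0\pm1)-N|$. Since $N$ is even, this is not $|2k_0-N|$, a contradiction. Hence the set is symmetric, $k_0=N/2$, and $n_+=n_-$ at every crossing. Induction over the crossings completes the proof. \hb

\section{Proof of the main theorems}

Let $X$ be the averaged vector field on $Q$. It is the Hamiltonian vector field of $h$, for the appropriate normalization of the symplectic form. Put $B=DX(x)$ and
$$ W_t=\bigoplus_{n\ge1}\ker_{\C}(tB-2\pi\sqrt{-1}\,n),\qquad e(t)=\dim_{\C}W_t. $$

{\bf Proposition 4.1.} {\it At every crossing $t$ we have $e(t)\ge\min\{\kappa(t),N-1\}$.}

\medskip
We prove this in the next two subsections. Fix $t$, and write $e$, $\kappa$ and $W$ for $e(t)$, $\kappa(t)$ and $W_t$. By the prime number theorem and Lemma 3.1, there is a $t$-sequence of primes $p$. We use coefficients $\F_p$. For large $p$, the groups $C_*(c_k)$ have the same Betti numbers as over $\Q$.

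Choose regular levels $s_\pm=p\ell\pm E$, with $E\to0$, so that $(s_-,s_+)$ contains exactly those critical levels whose distance from $p\ell$ tends to zero. Put $t_\pm=s_\pm/p$. Since $E/p=o(\ep)$, the only closed geodesic with level in $(t_-,t_+)$ is $c$. Hence
$$ H^*(\Lm^{t_+},\Lm^{t_-})=Z\oplus\theta Z, $$
where $Z$ has dimension two and degree $2N$, and $\theta$ generates $H^1(S^1\cdot c)$. Put ${\cal H}=H^*_{S^1}(\Lm^{s_+},\Lm^{s_-})$.

\subsection{An operator defined by almost critical loops}

{\bf Lemma 4.2.} {\it There is a linear map $P:{\cal H}\to{\cal H}$ of degree $2e+1$ such that $r(Pg)=u^e\theta\,r(g)$ for all $g$.}

\medskip
{\bf Proof.} We carry out the construction in four steps.

{\bf Step 1.} {\it Deformation.} Parametrize loops by $\R/p\Z$, and put ${\cal A}(\ga)=\frac12\int_0^pF(\dot\ga)^2$. The two levels $s_\pm$ differ in ${\cal A}$ by $2\ell E$. On variations we use the rotation invariant norm
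$$ \|\xi\|_*=\sup_\tau\Big(\int_\tau^{\tau+1}|\xi|^2+|\nabla\xi|^2\Big)^{1/2}, $$
defined with the round metric. For fixed $p$ it is equivalent to the $H^1$ norm. It dominates the $C^0$ norm uniformly in $p$. Call a loop with level in $[s_-,s_+]$ {\it almost critical} if the dual norm of $d{\cal A}$ is at most $\sqrt E$ there.

Take an equivariant descending pseudo-gradient field of norm at most one, which vanishes near the critical orbits. We require it to decrease ${\cal A}$ at rate at least $\sqrt E/2$ at the loops between the two levels which are not almost critical. Let $\psi$ be its flow for time $5\sqrt E$. Every trajectory from $\Lm^{s_+}$ enters $\Lm^{s_-}$ or meets an almost critical loop. Therefore
$$ \psi(\Lm^{s_+})\subset{\cal N}\cup\Lm^{s_-}, $$
where ${\cal N}\subset\Lm^{s_+}$ is the open invariant set of loops at $C^0$ distance less than $C\sqrt E$ from an almost critical loop.

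{\bf Step 2.} {\it Averaging.} For $\ga\in{\cal N}$ and $s\in\R/\Z$, let $w_\ga(s)\in Q$ be the oriented great circle from $\ga(ps)$ to $\ga(ps+1/4)$. We claim that this is well defined for small $\ep$. We also claim that $w_\ga$ approaches the compact set ${\cal P}$ of $1$-periodic orbits of $tX$ in $C^0$, uniformly in $\ga$.

It suffices to treat almost critical $\ga$. By the Hahn--Banach theorem,
$$ d{\cal A}(\ga)\xi=\int_0^p\langle\rho_0,\xi\rangle+\langle\rho_1,\nabla\xi\rangle,\qquad \sum_{i=0}^{p-1}\|\rho\|_{L^2[i,i+1]}\le C\sqrt E, $$
where $\rho=(\rho_0,\rho_1)$. Subtract $\rho_1$ from the Legendre transform of $\dot\ga$. The resulting covector field $\eta$ is periodic and absolutely continuous. The curve $(\ga,\eta)$ solves Hamilton's equations for $G=\frac12(F^*)^2$, with error $O(|\rho|)$ in position and error $O((1+|\eta|)|\rho|+|\rho|^2)$ in momentum. Thus along this curve
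$$ |\dot G|\le C(1+G)(|\rho|+|\rho|^2). $$
So $\log(1+G)$ has total variation $O(\sqrt E)$. Since ${\cal A}(\ga)/p\to1/2$, we get $G\to1/2$ uniformly. The total $L^1$ error in Hamilton's equations is then $O(\sqrt E)$.

On every unit time interval, $(\ga,\eta)$ is therefore $o(1)$-close to a round orbit of unit speed. Project to $Q$, and use a local chart. The increment over the interval is $\ep X+o(\ep)$, plus errors whose sum over all intervals is $O(\sqrt E)$. As $\ep p\to t$, every sequence of rescaled projections has a subsequence converging uniformly to an element of ${\cal P}$. This proves the claims.

{\bf Step 3.} {\it A class on ${\cal N}$.} Use a chart centered at $x$. For a loop $w$ in this chart, project its $n$-th Fourier coefficient onto the $n$-th summand of $W$, for each $n\ge1$. This defines an equivariant map $\Pi(w)\in W$, where $S^1$ acts on the $n$-th summand with weight $n$.

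If $w\in{\cal P}$ is sufficiently close to $x$ and different from it, then $\Pi(w)\ne0$. Indeed, $w$ is non-constant, since $x$ is an isolated critical point. Its derivative solves $\ddot w=tDX(w)\dot w$. As $w\to x$, the normalized derivatives $\dot w/\|\dot w\|_\infty$ subconverge to a nonzero periodic solution of $\dot\zeta=tB\zeta$ with mean zero. Such a solution has $\Pi(\zeta)\ne0$.

Let $\varrho(\ga)$ be the maximal distance of $w_\ga$ from $x$, and fix a small $a>0$. By Step 2 and compactness, $\Pi(w_\ga)\ne0$ on ${\cal N}\cap\{a<\varrho<2a\}$ for small $\ep$. The Euler class of $W$ is a nonzero multiple of $u^e$, because its weights are less than $p$. Hence $u^e=0$ on this set. If $e=0$, the set is empty.

A loop with $\varrho<2a$ lies in a tubular neighborhood of the great circle $x$, with angular coordinate $\phi\in\R/\Z$. On the open and closed subset where $\phi\circ\ga$ has degree $p$, the average of a lift of $\phi(\ga(\tau))-\tau$ defines an equivariant map to $S^1/\Z_p$. Pull back the generator of $H^1_{S^1}(S^1/\Z_p)=H^1(B\Z_p)$, and extend it by zero on the other components. We obtain a class $\Theta$ on ${\cal N}\cap\{\varrho<2a\}$, whose image under $r$ is $\theta$ near $c$. By the Mayer--Vietoris sequence there is
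$$ \omega\in H^{2e+1}_{S^1}({\cal N}) $$
which equals $u^e\Theta$ on $\{\varrho<2a\}$ and zero on $\{\varrho>a\}$.

{\bf Step 4.} {\it The operator.} By excision, $\omega$ acts on $H^*_{S^1}({\cal N}\cup\Lm^{s_-},\Lm^{s_-})$. Define $Pg=\psi^*(\omega\cup g)$. On the fixed set the same formula also applies relative to $\Lm^\ell$, since $\psi$ does not increase energy. Replacing $\Lm^{t_-}$ by $\Lm^\ell$ does not change the cohomology. That cohomology is detected in any small neighborhood of $S^1\cdot c$. There $\psi$ is the identity and $r(\omega)=u^e\theta$. \hb

\subsection{Proof of Proposition 4.1}

{\bf Claim 1.} {\it The image of the coboundary $H^*(\Lm^{t_-})\to Z\oplus\theta Z$ is a line in $Z$. If $z$ spans it, the image of $\theta z$ in $H^*(\Lm^{t_+})$ does not extend to $\Lm$.}

\medskip
Since $k_0=N/2$, the cohomology of $\Lm^{t_-}$ lies in degrees at most $2N-1$, and that of $(\Lm,\Lm^{t_+})$ lies in degrees at least $2N+2$. So $Z$ maps onto the one-dimensional space $H^{2N}(\Lm^{t_+})=H^{2N}(\Lm)$. Its kernel is the required line. Also $\theta Z\cong H^{2N+1}(\Lm^{t_+})$. Represent $a_2$ in $\Lm^{t_+}$. Then
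$$ \langle\theta z,\Delta a_2\rangle=\pm\langle z,a_2\rangle=0. $$
But $\Delta a_2=\pm2b_2$ generates $H_{2N+1}(\Lm)$. An extension of $\theta z$ would therefore be zero, which is impossible. Claim 1 is proved.

\medskip
Let $\mu_-$ be the largest degree of a local class below $s_-$, and let $\mu_+$ be the least degree of one above $s_+$. Proposition 3.4 determines the degrees near $p$, and Lemma 3.1 controls the more distant levels. We obtain
\begin{equation}\label{mu} \mu_\pm=2Np\pm\min\{\kappa+2,N\}. \end{equation}
The ordinary cohomology of $\Lm^{s_-}$ vanishes above degree $\mu_-+1$. By the Gysin sequence, $H^*_{S^1}(\Lm^{s_-})$ is generated over $\F_p[u]$ in degrees at most $\mu_-+1$. By Lemma 2.3 and Claim 1, the coboundary $g\in{\cal H}$ of some generator satisfies $r(g)=u^nz$ for some $n$, after scaling. Its degree is at most $\mu_-+2$.

Let $\xi\in H^*_{S^1}(\Lm^{s_+})$ be the image of $Pg$. Then $r(\xi)=u^{n+e}\theta z$. By Claim 1, $\xi$ does not extend to $\Lm$. Its degree is odd, and
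\begin{equation}\label{deg} \deg\xi\le\mu_-+2e+3. \end{equation}
The equivariant cohomology of $(\Lm,\Lm^{s_+})$ vanishes below degree $\mu_+$, so $\deg\xi\ge\mu_+-1$. If $\kappa<N$, then (\ref{mu}) and (\ref{deg}) give $e\ge\kappa$, as required.

\medskip
{\bf Claim 2.} {\it If $\kappa=N$, the class $a_{2p+1}$ is not represented in $\Lm^{s_+}$.}

\medskip
There is exactly one local class of degree $(2p+1)N$ below $s_+$. It belongs to some $c_k^{p-n}$ with $n$ bounded. Put $q=p+n$ and $j=2q+1$. Near $p$ all indices increase by $2N$ at each iteration. So the unique local class of degree $jN$ below $q\ell+1/2$ belongs to $c_k^p$, and there is none of higher degree below that level. Let $\lm$ be the level of $c_k^p$.

If Claim 2 fails, multiplication by $U^{2n}$ represents $a_j$ belo $q\ell+1/2$, hence in $\Lm^{\lm+}$. Apply $\Delta$ to such a representative. The local component of the result is zero, since the multiplicity is $p$. The result itself is zero, since $H_{jN+1}(\Lm^{\lm-})=0$. This contradicts $\Delta a_j=\pm jb_j$, because $j\equiv2n+1\not\equiv0\pmod p$. Claim 2 is proved.

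\medskip
Now let $\kappa=N$, so that $\mu_+=(2p+1)N$. In this lowest degree, the equivariant and ordinary cohomology of $(\Lm,\Lm^{s_+})$ agree and have dimension one. By Claim 2 this group injects into the cohomology of $\Lm$. So all equivariant classes of degree $\mu_+-1$ extend, and $\deg\xi\ge\mu_++1$. Then (\ref{mu}) and (\ref{deg}) give $e\ge N-1$. \hb

\subsection{Proofs of Theorems 1.2 and 1.1}

Divide the $N$ nonzero numbers $v_k$ into classes of rationally proportional numbers. For each class choose $t>0$ such that $tv_k\in\Z$ for all its members. Then $\kappa(t)$ is the size of the class. The times chosen for different classes have irrational ratios, so their spaces $W_t$ involve different eigenvalues of $B$. By Proposition 4.1, $B$ has at least $N-1$ pairs of nonzero purely imaginary eigenvalues.

On the other hand, the rational local homology of $h$ at $x$ has rank two and lies in degree $N$. An isolated critical point of nullity at most one has local homology of rank at most one. So $\dim\ker B\ge2$. Counting dimensions, $T_xQ$ is the symplectic direct sum of the plane $\ker B$ and an invariant subspace on which the spectrum of $B$ is nonzero and purely imaginary. On that subspace the Hessian of $h$ has positive determinant, and hence even index.

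For an isolated critical point in two variables, local homology of rank two can occur only in degree one. By the shifting theorem, the local homology of $h$ at $x$ lies in an odd degree. But $N$ is even. This contradicts (A) and proves Theorem 1.2.

For odd $d$, Theorem 1.1 follows by taking $K=d$. For even $d$, the reduction in Section 3.1 still applies, and the powers of the symplectic class give at least $d$ short closed geodesics. \hb

\end{document}
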